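\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title[Mass-critical inhomogeneous NLS in all dimensions]{Scattering and threshold dynamics for the mass-critical inhomogeneous NLS in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $i\partial_tu+\Delta u=\pm|x|^{-b}|u|^{\frac{4-2b}{d}}u$ with $L^2(\R^d)$ data in the whole range $d\ge1$, $0<b<\min\{2,d\}$. We show that every defocusing solution, and every focusing solution with mass below that of the ground state, is global and scatters. This was known for $d\ge3$, $b<\min\{2,\frac d2\}$. We also classify the focusing $L^2$ solutions with the mass of the ground state: apart from the standing waves and their pseudoconformal transforms, they scatter in both time directions. This answers a question of X.~Liu. The main tools are a Strichartz estimate outside a parabolic neighbourhood of the origin, with a constant depending only on the mass, and a virial functional which is bounded on $L^2$.
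\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu+\Delta u=F(u):=\mu|x|^{-b}|u|^pu,\qquad (t,x)\in\R\times\R^d,\\
u(0)=u_0\in L^2(\R^d),
\end{cases}
\end{equation}
which is defocusing for $\mu=1$ and focusing for $\mu=-1$. Throughout,
\begin{equation}\label{range}
d\ge1,\qquad 0<b<\min\{2,d\},\qquad p=\tfrac{4-2b}{d},\qquad q=p+2 .
\end{equation}
These are all the values $b>0$ for which $p$ is positive and $|x|^{-b}$ is locally integrable. We measure solutions in the norm
\[
\|u\|_{S(I)}=\Big(\int_I\int_{\R^d}|x|^{-b}|u|^q\,dx\,dt\Big)^{1/q}.
\]

\begin{defn}[Solution, blowup, scattering]
A solution on an interval $I$ is a function $u\in C(I;L^2)$ which lies in $S(J)$ for each compact $J\subset I$ and satisfies the Duhamel formula for \eqref{nls}. It \emph{blows up forward} if $\|u\|_{S([t_0,\sup I))}=\infty$ for $t_0\in I$. It \emph{scatters forward} if $\sup I=\infty$ and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$. The backward notions are analogous.
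\end{defn}

The mass $M(u)=\|u(t)\|_2^2$ is conserved. Both the mass and the $S$ norm are invariant under the scaling $u\mapsto\lambda^{d/2}u(\lambda^2t,\lambda x)$. The energy of $f\in H^1$ is
\[
E(f)=\frac12\|\nabla f\|_2^2+\frac\mu q\int|x|^{-b}|f|^q\,dx .
\]
Let $Q\in H^1$ be the ground state, that is, the positive radial solution of $\Delta Q-Q+|x|^{-b}Q^{p+1}=0$. In the range \eqref{range}, Genoud \cite{G} proved the sharp inequality
\begin{equation}\label{GN}
\int|x|^{-b}|f|^q\,dx\le\frac q2\Big(\frac{\|f\|_2}{\|Q\|_2}\Big)^p\|\nabla f\|_2^2,
\end{equation}
with equality for $Q$. Combet and Genoud \cite[Proposition 2]{CG} showed that, for $\mu=-1$,
\begin{equation}\label{char}
f\in H^1,\quad M(f)=M(Q),\quad E(f)=0\quad\Longrightarrow\quad f=e^{i\theta}\lambda^{d/2}Q(\lambda\,\cdot)
\end{equation}
for some $\theta\in\R$, $\lambda>0$. At mass $M(Q)$ the focusing equation has the non-scattering solutions
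\begin{gather}
e^{i\theta}e^{i\lambda^2t}\lambda^{d/2}Q(\lambda x),\label{sol}\\
e^{i\theta}e^{\frac{i\lambda^2}{T-t}}e^{-\frac{i|x|^2}{4(T-t)}}\Big(\frac{\lambda}{T-t}\Big)^{d/2}Q\Big(\frac{\lambda x}{T-t}\Big),\qquad t<T.\label{pc}
\end{gather}

We first recall the case $b=0$. Large data scattering (below the ground state if $\mu=-1$) was proved for radial data and $d\ge2$ in \cite{KTV,KVZ,TVZ}, and in general by Dodson \cite{D1,D4,D3,D2}. At the mass of the ground state, Merle \cite{Me} classified finite time blowup in $H^1$, and Dodson \cite{D5,D6} classified the non-scattering $L^2$ solutions for $d\le15$.

For $b>0$, the critical local theory was developed in \cite{AT,KLS}. Liu, Miao and Zheng \cite{LMZ} proved large data scattering for $d\ge3$ and $b<\min\{2,\frac d2\}$. Their proof uses the endpoint Strichartz estimate, which is not available for $d\le2$. At mass $M(Q)$, Combet and Genoud \cite{CG} proved that the $H^1$ solutions which blow up in finite time are given by \eqref{pc}. Liu \cite{L1} recently classified the remaining $H^1$ solutions in the range of \cite{LMZ}, assuming $b>\frac12$ or finite variance, and posed the $L^2$ case as an open problem. Table \ref{tab} compares these results with ours.

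\begin{table}[h]
\centering
\caption{Ranges and classes of data}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
& $\mu=1$, or $M(u)<M(Q)$ & $\mu=-1$ and $M(u)=M(Q)$\\ \hline
earlier & $L^2$, $d\ge3$, $0<b<\min\{2,\frac d2\}$ \cite{LMZ} & $H^1$, $d\ge3$, $\frac12<b<\min\{2,\frac d2\}$ \cite{L1}\\ \hline
here & $L^2$, $d\ge1$, $0<b<\min\{2,d\}$ & $L^2$, $d\ge1$, $0<b<\min\{2,d\}$\\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{T1}
Assume \eqref{range} and let $u_0\in L^2(\R^d)$. If $\mu=-1$, assume also that $M(u_0)<M(Q)$. Then the solution of \eqref{nls} is global, scatters in both directions, and satisfies $\|u\|_{S(\R)}\le C(M(u_0))$.
\end{thm}

\begin{thm}\label{T2}
Assume \eqref{range} and $\mu=-1$. Let $u$ be a maximal-lifespan $L^2$ solution with $M(u)=M(Q)$. Then exactly one of the following holds:
\begin{enumerate}
\item $u$ is global and scatters in both directions;
\item $u$ is a standing wave \eqref{sol};
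\item $u(t)$ or $\overline{u(-t)}$ has the form \eqref{pc}.
\end{enumerate}
In particular, every nonradial $u_0\in L^2$ of mass $M(Q)$ gives a global scattering solution.
\end{thm}

We use the concentration compactness method of Kenig and Merle \cite{KM}, in the form of \cite{KTV,TVZ2}. To describe the argument we introduce some terminology.

\begin{defn}[Symmetry group and frequency scale]
Let $G$ be the group of the maps $g_{\theta,\lambda}f=e^{i\theta}\lambda^{-d/2}f(\cdot/\lambda)$. For $f\in L^2\setminus\{0\}$ define $N(f)>0$ by $\int e^{-|\xi|^2/N(f)^2}|\hat f|^2d\xi=\frac12\int|\hat f|^2d\xi$. Then $N$ is continuous and $N(g_{\theta,\lambda}f)=N(f)/\lambda$. For a solution we write $N(t)=N(u(t))$.
\end{defn}

\begin{defn}[Almost periodicity]
A \emph{critical set} is a nonempty set $\Omega\subset L^2\setminus\{0\}$, invariant under $G$ and under the maximal flow of \eqref{nls}, such that $\Omega_1=\{f\in\Omega:N(f)=1\}$ is compact. Solutions with values in a critical set are called \emph{almost periodic}.
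\end{defn}

\begin{thm}[Two scenarios]\label{Tred}
Every critical set, possibly after complex conjugation, contains a solution of one of the following types:
\begin{itemize}
\item[(I)] (soliton or cascade) $u$ is global and $\sup_{t\in\R}N(t)<\infty$;
\item[(II)] (self-similar) $u$ is defined on $(0,\infty)$ and $N(t)\approx t^{-1/2}$.
\end{itemize}
\end{thm}

\begin{thm}[Zero energy]\label{Tzero}
An almost periodic solution of type (I) or (II), of any mass, satisfies $u(t)\in H^1$ and $E(u(t))=0$ for $t\ge1$.
\end{thm}

The main ingredient for type (I) is the next estimate. It needs no smallness and no compactness. The reason is that the power $p$ is mass-subcritical once the origin is removed.

\begin{prop}[Exterior Strichartz estimate]\label{Pext}
For each $m>0$ there is $C=C(m)$ with the following property. If $u_1,u_2$ are solutions of mass at most $m$ on a compact interval $I$, and $R\ge C|I|^{1/2}$, then
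\[
\Big\|\int_Ie^{-it\Delta}1_{|x|>R}\big(F(u_1)-F(u_2)\big)dt\Big\|_2\le C\Big(\frac{|I|^{1/2}}{R}\Big)^{b}\|u_1-u_2\|_{L^\infty(I;L^2)} .
\]
\end{prop}

We apply it to $u(t+h)$ and $u(t)$. With the double Duhamel argument of \cite{CKSTT}, it gives $\partial_tu\in L^\infty_tL^2_x$. The classical virial identity then suffices.

Theorem \ref{T2} is reduced to a local statement. Put $\dist(f)=\inf_{g\in G}\|f-gQ\|_2$.

\begin{prop}[Rigidity near the ground state]\label{Ploc}
Let $\mu=-1$. There is $\delta_*>0$ with the following property. Let $u$ have mass $M(Q)$ and maximal forward lifespan $[0,T_+)$, and suppose $\dist(u(t))\le\delta_*$ on $[0,T_+)$. Then $u$ has the form \eqref{sol} if $T_+=\infty$, and the form \eqref{pc} if $T_+<\infty$.
\end{prop}

The plan for Theorem \ref{T2} is that of Dodson \cite{D5,D6}, with modulation laws as in \cite{MR}. One reduces to solutions that stay near $Q$, shows by a virial estimate that the remainder is square integrable in rescaled time, and shows by a long time Strichartz estimate that the energy vanishes. As noted in \cite{L1}, the low regularity of $Q$ prevents a direct adaptation. We avoid this difficulty in two ways. First, our virial functional is built from a bounded function of the generator of dilations, a device used by Soffer \cite{So} for local decay estimates. Second, we regularize the energy by averaging in time.

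Time increments and time averages were used by Liu \cite{L2} for the mass-critical equation with an inverse-square potential in $d\ge3$, together with the endpoint Strichartz estimate. That paper also passes from $\partial_tu\in L^\infty_tL^2_x$ to zero energy for rapid cascades. No endpoint estimate is used here.

Section \ref{S2} contains linear estimates and the local theory. Section \ref{S3} constructs critical sets and proves Theorem \ref{Tred}. Proposition \ref{Pext} is proved in Section \ref{S4}, and Theorems \ref{Tzero} and \ref{T1} in Section \ref{S5}. Sections \ref{S6} and \ref{S7} give the virial and long time estimates near $Q$. Section \ref{S8} proves Proposition \ref{Ploc} and Theorem \ref{T2}. The Appendix treats the linearized operator.

\section{Preliminaries}\label{S2}
\subsection{Some notation}
Implicit constants may depend on $d$ and $b$. We write $(f,g)=\re\int f\bar g\,dx$, $\LL=i\partial_t+\Delta$ and $\Lambda=x\cdot\nabla+\frac d2$, so that $e^{\tau\Lambda}f=e^{\tau d/2}f(e^\tau\cdot)$. Let $X=L^q(|x|^{-b}dx)$. Its dual $X'$ has norm $\||x|^{b/q}f\|_{q'}$. By \eqref{GN}, $H^1\subset X$ and $X'\subset H^{-1}$. We have $S(I)=L^q(I;X)$, and we set $S'(I)=L^{q'}(I;X')$ and
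\[
\|v\|_{Y(I)}=\|v\|_{L^\infty(I;L^2)}+\|\LL v\|_{S'(I)+L^1(I;L^2)},\qquad v\in C(I;L^2).
\]
This norm is scale invariant.

Fix a smooth radial $0\le\phi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $L>0$ let $P_{\le L}$ have symbol $\phi(\xi/L)$, and put $P_{>L}=1-P_{\le L}$, $P_L=P_{\le L}-P_{\le L/2}$. Since $|x|^{-b}$ is an $A_q$ weight, these operators are uniformly bounded on $X$ and $X'$, and $P_{\le L}\to1$ strongly there. We write $o_L(1)$ for a quantity tending to $0$ as $L\to\infty$.

\subsection{Strichartz estimates, local well-posedness and stability}
\begin{prop}\label{PStr}
Let $\tilde q=2q/(2-b)$. For any interval $I\ni t_0$,
\begin{gather}
\|e^{it\Delta}f\|_X\lesssim|t|^{-2/q}\|f\|_{X'},\label{disp}\\
\|v\|_{L^\infty(I;L^2)}+\|v\|_{S(I)}+\|v\|_{L^{\tilde q}(I;L^q)}\lesssim\|v(t_0)\|_2+\|\LL v\|_{S'(I)+L^1(I;L^2)}.\label{Str}
\end{gather}
\end{prop}
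\begin{proof}
Let $r=qd/(d-b)\in(q,\infty)$, so that $d(\frac12-\frac1r)=\frac2q$. By real interpolation $e^{it\Delta}$ maps the Lorentz space $L^{r',2}$ to $L^{r,2}$ with norm $O(|t|^{-2/q})$. H\"older's inequality gives $L^{r,2}\subset X$, and hence $X'\subset L^{r',2}$. This proves \eqref{disp}. Since $q>2$ and $(\tilde q,q)$ is a non-endpoint admissible pair, \eqref{Str} follows from the Hardy--Littlewood--Sobolev inequality, the $TT^*$ argument and the Christ--Kiselev lemma \cite{CK}.
\end{proof}

H\"older's inequality gives
\begin{equation}\label{nonl}
\|F(u_1)-F(u_2)\|_{S'}\lesssim(\|u_1\|_S+\|u_2\|_S)^p\|u_1-u_2\|_S .
\end{equation}
So the usual contraction and subdivision arguments (see \cite[Section 3]{KV}) apply with $S$ in place of $L^{2+4/d}_{t,x}$, and give the following.

\begin{prop}\label{PCP}
(a) Each $u_0\in L^2$ has a unique maximal-lifespan solution, which conserves mass. If it does not blow up in a time direction, it scatters in that direction. For small data $\|u\|_{S(\R)}\lesssim\|u_0\|_2$. Each element of $L^2$ is the scattering state of a solution defined near $+\infty$, and of one defined near $-\infty$.

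(b) (Stability) Suppose $\|\tilde u\|_{S(I)}\le K$ and
\[
\|\LL\tilde u-F(\tilde u)\|_{S'(I)}+\|e^{i(t-t_0)\Delta}(u_0-\tilde u(t_0))\|_{S(I)}\le\eps\le\eps_0(K).
\]
Then the solution with $u(t_0)=u_0$ exists on $I$, and $\|u-\tilde u\|_{S(I)}\lesssim_K\eps$.

(c) Two solutions with $S(I)$ norms at most $K$ satisfy $\|u_1-u_2\|_{Y(I)}\lesssim_K\|u_1(t_0)-u_2(t_0)\|_2$.
\end{prop}

In the range of \cite{LMZ}, the Strichartz estimates in Lorentz spaces show that our solutions are the same as the ones considered there.

\subsection{Linear estimates at high and low frequency}
We use the local smoothing estimate \cite{KPV1}
\begin{equation}\label{ls}
\|e^{it\Delta}f\|_{L^2(\R\times\{|x|\le R\})}\lesssim R^{1/2}\||\nabla|^{-1/2}f\|_2 .
\end{equation}

\begin{lem}\label{Llin}
Let $J$ be an interval of length one, $v\in Y(J)$ and $L\ge1$.

(a) For $U$ in a fixed compact subset of $S(J)$, $\ \||x|^{-b}|U|^pP_{>L}v\|_{S'(J)}\le o_L(1)\|v\|_{Y(J)}$.

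(b) For fixed $a>0$, $\ \int_J\int|x|^{-b}e^{-a|x|}|P_{>L}v|^2\,dx\,dt\le o_L(1)\|v\|^2_{Y(J)}$.

(c) If $\LL v=\Phi+\Psi$ and $\eta>0$, then
\[
\|P_{\le L}v\|_{L^\infty(J;L^2)}\le\eta\|\Phi\|_{S'(J)}+\|\Psi\|_{L^1(J;L^2)}+C_{L,\eta}\|v\|_{L^1(J;H^{-2})}.
\]

(d) If $\psi\in C_c^\infty(\operatorname{int}J)$, then $\|\int\psi v\,dt\|_{H^1}\lesssim\|\psi\|_{C^1}\|v\|_{Y(J)}$.
\end{lem}
\begin{proof}
By \eqref{Str}, \eqref{ls} and the Christ--Kiselev lemma,
\[
\|P_{>L}v\|_{S(J)}\lesssim\|v\|_{Y(J)},\qquad\|P_{>L}v\|_{L^2(J\times\{|x|\le R\})}\lesssim(R/L)^{1/2}\|v\|_{Y(J)}.
\]
By the first bound and H\"older's inequality, in (a) and (b) we may replace $U$ and $e^{-a|x|}$ by bounded functions with compact support away from $x=0$. Finitely many approximants suffice in (a). The second bound then gives (a) and (b).

For (c), write the Duhamel formula from $t'$ to $t$ and average over $t'\in J$ with $|t'-t|\le\tau$. The term containing $\Phi$ is at most $C_L\tau^{1/q}\|\Phi\|_{S'(J)}$, and we take $\tau$ small. Part (d) follows from $\Delta\int\psi v=\int\psi\LL v+i\int\psi'v\in X'+L^2\subset H^{-1}$.
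\end{proof}

\begin{lem}\label{Lker}
Let $L=\max\{L_1,L_2\}$. For every integer $n\ge1$, the convolution kernel of $e^{it\Delta}P_{>L_1}P_{>L_2}$ is bounded by
\[
C_n|t|^{-d/2}\Big(\frac{|x|+L^{-1}}{L|t|}\Big)^n .
\]
\end{lem}
\begin{proof}
Scale to $L=1$. Then $P_{>L_1}P_{>L_2}$ is convolution with a measure $\nu=\delta_0+k$, where $k$ lies in a bounded set of Schwartz functions. All moments of $\nu$ vanish. The modulus of the kernel is $c|t|^{-d/2}|\int e^{i(|y|^2-2x\cdot y)/4t}d\nu(y)|$. Subtract from the exponential its Taylor polynomial of degree $n-1$.
\end{proof}

\section{Reduction to almost periodic solutions}\label{S3}
\subsection{The minimal mass}
Translations and Galilean boosts are not defects of compactness for the norm $S$.

\begin{lem}\label{Lcc}
Let $f_n$ be bounded in $L^2$. If $g_ne^{it_n\Delta}f_n\rightharpoonup0$ for all $g_n\in G$ and $t_n\in\R$, then $\|e^{it\Delta}f_n\|_{S(\R)}\to0$.
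\end{lem}
\begin{proof}
For dyadic $R$ let $S_R$ be the $S(\R)$ norm restricted to $R\le|x|<2R$. We claim that for some $c>0$
\begin{equation}\label{gain}
\|e^{it\Delta}P_Lf\|_{S_R}\lesssim\min\{RL,(RL)^{-1}\}^c\|P_Lf\|_2 .
\end{equation}
Scale to $L=1$. For $R\le1$, the Strichartz and Bernstein inequalities give an $L^q_tL^\infty_x$ bound, and hence the factor $R^{(d-b)/q}$. For $R\ge1$, interpolate \eqref{ls} with the $L^{2+4/d}_{t,x}$ estimate. This bounds the unweighted $L^q$ norm by $R^{b/2q}\|P_1f\|_2$, and gives the factor $R^{-b/2q}$.

By \eqref{gain} and Schur's test, $\|e^{it\Delta}f\|_S^q\lesssim\|f\|_2^2\sup_R\|e^{it\Delta}f\|^p_{S_R}$. If the lemma fails, then after rescaling and passing to a subsequence, $\|e^{it\Delta}P_Lf_n\|_{S_1}\gtrsim1$ for a fixed $L$. By \eqref{ls} these functions are bounded in $L^2(\R\times\{|x|\le2\})$. So $|e^{it_n\Delta}P_Lf_n(x_n)|\gtrsim1$ for some $t_n$ and $|x_n|\le2$. This contradicts $e^{it_n\Delta}f_n\rightharpoonup0$.
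\end{proof}

Let $m_c\in(0,\infty]$ be the supremum of the $m$ such that the solutions of mass at most $m$ have uniformly bounded $S$ norms. If $m_c<\infty$, let $\mathcal A$ be the set of data of mass $m_c$ whose solutions blow up in both directions.

\begin{prop}\label{PPS}
Suppose $m_c<\infty$. Let $u_n$ be solutions with $\limsup M(u_n)\le m_c$ whose $S$ norms on $\{t\ge t_n\}$ and on $\{t\le t_n\}$ both tend to infinity. Then, along a subsequence, $g_nu_n(t_n)$ converges in $L^2$ to an element of $\mathcal A$ for some $g_n\in G$. Moreover, $\mathcal A$ is a critical set.
\end{prop}
\begin{proof}
We follow \cite{TVZ2}. Take $t_n=0$. Successive extraction of weak limits and Lemma \ref{Lcc} give, along a subsequence,
\[
u_n(0)=\sum_{j\le J}g_{0,\lambda_n^j}e^{it_n^j\Delta}\psi^j+r_n^J,\qquad\lim_J\limsup_n\|e^{it\Delta}r_n^J\|_{S(\R)}=0 .
\]
Here $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, $\ \sum_{j\le J}M(\psi^j)+\limsup_nM(r_n^J)\le m_c$, and
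\[
\Big|\log\frac{\lambda_n^j}{\lambda_n^k}\Big|+\frac{|t_n^j(\lambda_n^j)^2-t_n^k(\lambda_n^k)^2|}{\lambda_n^j\lambda_n^k}\to\infty\qquad(j\ne k).
\]
Suppose that $M(\psi^j)<m_c$ for all $j$. Let $v^j$ be the solution with $\|v^j(t_n^j)-e^{it_n^j\Delta}\psi^j\|_2\to0$. It is global, and $\sum_j\|v^j\|_S^q<\infty$ by the small data bound. Put $v_n^j(t)=g_{0,\lambda_n^j}v^j(t_n^j+t/(\lambda_n^j)^2)$. If each $v^j$ is replaced by an approximant in $C_c(\R\times(\R^d\setminus\{0\}))$, then the $v_n^j$, $j\le J$, have disjoint supports for large $n$. By \eqref{nonl}, the sum $\tilde u_n=\sum_{j\le J}v_n^j$ therefore satisfies
\[
\limsup_n\|\tilde u_n\|_S^q\le\sum_j\|v^j\|_S^q,\qquad\|\LL\tilde u_n-F(\tilde u_n)\|_{S'}\to0 .
\]
For large $J$, stability bounds $\|u_n\|_S$, a contradiction.

So there is one profile, of mass $m_c$, and $r_n^1\to0$ in $L^2$. If $t_n^1\to\pm\infty$, the free evolution of $u_n(0)$ tends to zero in $S$ on a half-line, which again contradicts stability. This proves the convergence. The limit lies in $\mathcal A$ by stability.

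By the definition of $m_c$, a sequence $u_n$ as in the statement exists, so $\mathcal A\neq\emptyset$. Applying the first assertion to sequences in $\mathcal A$ gives the required compactness.
\end{proof}

\subsection{Properties of almost periodic solutions}
Let $\Omega$ be a critical set. By Proposition \ref{PCP} there is $\tau_0>0$ with the following property, which we call \emph{local constancy}. The solutions with data in $\Omega_1$ exist on $[-\tau_0,\tau_0]$, satisfy $\frac12\le N(t)\le2$ there, and form a compact subset of $S([-\tau_0,\tau_0])$.

\begin{proof}[Proof of Theorem \ref{Tred}]
This is a version of the reduction in \cite{KTV}. Take a maximal-lifespan solution in $\Omega$ and use the time $s=\int N(t)^2dt$. By local constancy, $s$ ranges over $\R$, and $N(s)\approx N(s')$ for $|s-s'|\le1$.

Suppose that for each $n$ there is $s_n$ with $N\le2N(s_n)$ on $[s_n-n,s_n+n]$. Rescale the data at $s_n$ into $\Omega_1$ and pass to a limit. The limiting solution has $N\le2$ on its lifespan, so it is global. This is type (I).

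Otherwise there is $n$ such that $\max_{[s-n,s+n]}N>2N(s)$ for all $s$. Let $s_0=0$ and let $s_{j+1}$ maximize $N$ on $[s_j-n,s_j+n]$. Then $N(s_{j+1})>2N(s_j)$ and $|s_{j+2}-s_j|>n$. So $(s_j)$ is monotone and unbounded. After time reversal, $s_j\to-\infty$. The lifespan then has a finite left endpoint, say $0$, and $t=\int_{-\infty}^sN^{-2}ds'\approx N(t)^{-2}$ for small $t$. A limit of the solutions $\lambda^{d/2}u(\lambda^2t,\lambda x)$ as $\lambda\to0$ has type (II).
\end{proof}

We shall also use the reduced Duhamel formula of \cite{TVZ2}. If an almost periodic solution exists as $t\to\pm\infty$, then
\begin{equation}\label{nowaste}
e^{-it\Delta}u(t)\rightharpoonup0\qquad\text{as }t\to\pm\infty .
\end{equation}
Indeed, pair $u(t)$ with $e^{it\Delta}f$ for a Schwartz function $f$. Up to a small error in $L^2$, $u(t)$ lives on $|\xi|\lesssim N(t)$, and also on $|x|\lesssim N(t)^{-1}$. The pairing is therefore a small error plus $O(\min\{N(t),(N(t)|t|)^{-1}\}^{d/2})=O(|t|^{-d/4})$.

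\section{Exterior Strichartz estimate}\label{S4}
Write $|x|_\infty=\max_j|x_j|$. In the next proof we solve forward or backward in time according to the sign of $\xi_1$. This idea comes from the Carleman estimates of Kenig--Ponce--Vega \cite{KPV2} and Ionescu--Kenig \cite{IK}.

\begin{lem}\label{Lhalf}
Let $I=[0,1]$, $v\in C(I;L^2)$ and $R>0$. Then, uniformly in $R$,
\[
\|v\|_{L^q(I\times\{|x|_\infty>R+2\})}\lesssim\|v\|_{L^\infty(I;L^2)}+\|\LL v\|_{L^{q'}(I\times\{|x|_\infty>R\})}.
\]
\end{lem}
\begin{proof}
The exterior of a cube is a union of $2d$ half-spaces. By translation invariance it suffices to prove the estimate with $\{x_1>2\}$ on the left and $\{x_1>0\}$ on the right.

Let $\chi(x_1)$ be smooth, equal to $0$ for $x_1\le\frac12$ and to $1$ for $x_1\ge1$. Let $v_1$ solve $\LL v_1=\chi\LL v$ with $v_1(0)=0$. Since $2<q<2+\frac4d$ and $|I|=1$, the usual Strichartz estimates bound $v_1$ in $L^q_{t,x}\cap L^\infty_tL^2_x$ by the right side. The function $v_2=\chi v-v_1$ solves
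\[
\LL v_2=\Phi:=\partial_1f_1+f_0,\qquad f_1=2\chi'v,\quad f_0=-\chi''v .
\]
Let $\Pi_\pm$ be the Fourier projection onto $\pm\xi_1>0$. Then
\begin{align*}
v_2(t)={}&e^{it\Delta}\Pi_-v_2(0)+e^{i(t-1)\Delta}\Pi_+v_2(1)\\
&-i\int_0^te^{i(t-s)\Delta}\Pi_-\Phi\,ds+i\int_t^1e^{i(t-s)\Delta}\Pi_+\Phi\,ds .
\end{align*}
The first two terms are controlled by the Strichartz estimate. In the last two, the kernel in the first variable is
\[
k(z)=\frac1{2\pi}\int_0^\infty e^{\mp i(z\xi+|t-s|\xi^2)}d\xi,\qquad z=x_1-y_1 .
\]
Rotating the contour by $\mp\pi/4$ gives $|k(z)|+|k'(z)|\lesssim z^{-1}$ for $z\ge1$, uniformly in $t-s$. Write $x=(x_1,x')$. For $x_1>2$ the two integrals are thus bounded by
\[
\frac C{x_1}\sum_{j=0,1}\int_0^1\int_0^1\big|e^{i(t-s)\Delta_{x'}}f_j(s,y_1,\cdot)\big|(x')\,dy_1\,ds .
\]
Now use $x_1^{-1}\in L^q(2,\infty)$, Minkowski's inequality and the bound $\|e^{it\Delta_{x'}}f\|_{L^q([-1,1]\times\R^{d-1})}\lesssim\|f\|_2$. When $d=1$ the variable $x'$ is absent.
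\end{proof}

\begin{proof}[Proof of Proposition \ref{Pext}]
We argue by induction on the length of the time interval. For $J\subset I$ and $\rho>0$ define the scale invariant quantity
\[
[v]_{J,\rho}=|J|^{-b/2q}\|v\|_{L^q(J\times\{|x|_\infty>\rho|J|^{1/2}\})}.
\]
Let $v=u_1-u_2$, $D=\|v\|_{L^\infty(I;L^2)}$ and $\rho\ge4$. Lemma \ref{Lhalf}, rescaled, gives
\[
[v]_{J,\rho}\lesssim D+\rho^{-b}\big([u_1]_{J,\rho/2}+[u_2]_{J,\rho/2}\big)^p[v]_{J,\rho/2}.
\]
If $J_1,\dots,J_4$ are the quarters of $J$, then $[v]_{J,\rho/2}\le\sum_j[v]_{J_j,\rho}$. Let $a_n(v)$ be the maximum of $[v]_{J,\rho}$ over the partition of $I$ into $4^n$ equal intervals. We obtain
\begin{equation}\label{ind}
a_n(v)\le C_0D+C_0\rho^{-b}\big(a_{n+1}(u_1)+a_{n+1}(u_2)\big)^pa_{n+1}(v).
\end{equation}
By H\"older's inequality $[v]_{J,\rho}\le\|v\|_{L^{\tilde q}(J;L^q)}$. Hence $a_n(v)\to0$ as $n\to\infty$, by \eqref{Str}.

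First apply \eqref{ind} to the pairs $(u_j,0)$. If $\rho=\rho(m)$ is large, downward induction on $n$ gives $a_n(u_j)\le2C_0m^{1/2}$ for all $n$. For such $\rho$, large enough, a second downward induction gives $a_0(v)\le2C_0D$.

Finally scale to $|I|=1$. For $R\ge\sqrt d\,\rho$ we get $\|1_{|x|>R}(F(u_1)-F(u_2))\|_{L^{q'}_{t,x}}\lesssim_mR^{-b}D$. The dual Strichartz estimate finishes the proof.
\end{proof}

\section{Soliton, cascade and self-similar solutions}\label{S5}
In this section constants may depend on $u$.

\begin{prop}[Additional regularity]\label{Preg}
An almost periodic solution of type (I) or (II) satisfies $\|u(t+h)-u(t)\|_2\lesssim h$ for $t\ge1$ and $0<h\le1$.
\end{prop}
\begin{proof}
Put $v=u(\cdot+h)-u$ and $\Phi=\LL v$. Then $|\Phi|\lesssim|x|^{-b}U^p|v|$ with $U=|u|+|u(\cdot+h)|$. Let $J$ be a unit interval, contained in $[1,\infty)$ for type (II). Since $N$ is bounded there, $\|u\|_{S(J)}\lesssim1$. The equation then gives $\|\partial_tu\|_{L^1(J;H^{-2})}\lesssim1$, and so
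\begin{equation}\label{weak}
\|v\|_{L^1(J;H^{-2})}\lesssim h .
\end{equation}

\noindent\textbf{Type (I).} Let $D=\sup_{t\in\R}\|v(t)\|_2$. By Proposition \ref{PCP}(c) and \eqref{nonl}, $\|v\|_{S(J)}+\|\Phi\|_{S'(J)}\lesssim D$ on unit intervals. We claim that there is $L$, independent of $h$, such that
\begin{equation}\label{high}
\|P_{>L}v(t)\|_2\le D/4\qquad\text{for all }t\in\R.
\end{equation}
Lemma \ref{Llin}(c) and \eqref{weak} give $\|P_{\le L}v(t)\|_2\le D/4+Ch$, so the claim implies $D\lesssim h$.

All bounds below are uniform under time translation, so we prove \eqref{high} at $t=0$. By \eqref{nowaste}, $v(0)=i\int_0^{\pm\infty}e^{-it\Delta}\Phi\,dt$ weakly, for both signs. For $0<\tau\le1$ and large $R$ let
\[
\Sigma=\bigcup_{j\ge0}\big\{(t,x):2^j\tau\le|t|<2^{j+1}\tau,\ |x|\le2^{3j/4}R\big\}.
\]
Write $v(0)=f_\pm+r_\pm$, where $f_\pm$ is the contribution of $1_\Sigma\Phi$.

Let $0<\eta<1$. By local constancy and $\sup N<\infty$, we have $\sup_t\|u\|_{S([t,t+\tau])}\to0$ as $\tau\to0$. Fix $\tau$ so that the region $|t|\le\tau$ contributes at most $\eta D$ to $\|r_\pm\|_2$. By Proposition \ref{Pext}, the rest of $r_\pm$ has norm at most $C\sum_jR^{-b}2^{-jb/4}D$. Fix $R$ so that $\|r_\pm\|_2\le2\eta D$. Then
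\[
\|P_{>L}v(0)\|_2^2\le8\eta D^2+|(P_{>L}f_+,P_{>L}f_-)|.
\]
On $\Sigma$ we have $|x|\lesssim|t|^{3/4}$. So for $(t,x),(t',y)\in\Sigma$ with $t'<0<t$, Lemma \ref{Lker} bounds the kernel of $e^{i(t-t')\Delta}P_{>L}^2$ at $x-y$ by $C_{n,\tau,R}L^{-n}|tt'|^{-n/8}$. By H\"older's inequality, $\iint_{\Sigma\cap\{|t|\le T\}}|\Phi|\lesssim_{\tau,R}T^{d+1}D$ for $T\ge1$. With $n=8(d+2)$ we find
\[
|(P_{>L}f_+,P_{>L}f_-)|\lesssim_{\tau,R}L^{-n}D^2 .
\]
Taking $\eta$ small and then $L$ large proves \eqref{high}.

\smallskip
\noindent\textbf{Type (II).} For $j\ge0$ let $I_j=[2^j,2^{j+1}]$, $a_j=\|\Phi\|_{S'(I_j)}$ and $a_j^*=\sup_{k\ge j}a_k$. By local constancy $a_0^*<\infty$. For $t\in I_0$ and $n\ge2$, \eqref{nowaste} gives $v=v_1+v_2$, where
\[
v_1(t)=i\int_t^{2^n}e^{i(t-s)\Delta}\Phi\,ds,\qquad v_2(t)=i\int_{2^n}^\infty e^{i(t-s)\Delta}\Phi\,ds .
\]
By \eqref{Str} and \eqref{disp},
\[
\|v_1\|_{Y(I_0)}\lesssim na_0^*,\qquad\|v_2\|_{S(I_0)}\lesssim\sum_{k\ge n}2^{-k/q}a_k\lesssim2^{-n/q}a_0^* .
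\]
Split $v=P_{>L}v_2+P_{>L}v_1+P_{\le L}v$ in the pointwise bound for $\Phi$. Lemma \ref{Llin}(a), (c) and \eqref{weak} yield
\[
a_0\le C2^{-n/q}a_0^*+o_L(1)\,na_0^*+C_L(\eta a_0+C_{L,\eta}h).
\]
Choosing $n$, $L$, $\eta$ in this order, we get $a_0\le\frac12a_0^*+Ch$.

The same choice works for all the solutions $2^{jd/4}u(2^jt,2^{j/2}x)$ and all increments in $(0,1]$. Indeed, by local constancy the corresponding functions $U$ lie in one compact subset of $S(I_0)$. Hence $a_j\le\frac12a_j^*+C2^{-j}h$ for all $j$, and so $a_j^*\le2C2^{-j}h$. For $t\ge1$, \eqref{nowaste} and \eqref{Str} now give $\|v(t)\|_2\lesssim\sum_ja_j\lesssim h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tzero}]
We work on $[1,\infty)$. By Propositions \ref{Preg} and \ref{PCP}(c), $\partial_tu$ is bounded in $L^\infty_tL^2_x$, and in $S(J)$ uniformly over unit intervals $J$. Thus $u$ is continuous and bounded with values in $X$. The equation $-\Delta u=i\partial_tu-F(u)$ shows that $u(t)$ is bounded in $H^1$ and
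\begin{equation}\label{ell}
|(\nabla u(t),\nabla f)|\lesssim\|f\|_2+\|f\|_X\lesssim\|f\|_2^{p/q}\|f\|_{H^1}^{2/q}.
\end{equation}
This holds for almost every $t$, hence for every $t$. Taking $f=u(t)-u(t')$ gives
\begin{equation}\label{hold}
\|\nabla(u(t)-u(t'))\|_2^2\lesssim\|u(t)-u(t')\|_2^{p/q}.
\end{equation}
So $u\in C([1,\infty);H^1)$. Its energy is conserved: if $\eps$ denotes mollification in time, then $\frac d{dt}E(u^\eps)=(F(u^\eps)-F(u)^\eps,\partial_tu^\eps)\to0$ in $L^1_{\rm loc}$.

Suppose that $N(t_n)\to0$ along a sequence. For $\eps>0$ we have $P_{>\eps}u(t_n)\to0$ in $L^2$. So \eqref{ell} gives $\limsup\|\nabla u(t_n)\|_2^2\lesssim\eps^2$, and $E(u)=0$ by \eqref{GN}.

Otherwise $N(t)\approx1$. Then $\{u(t):t\ge1\}$ is precompact in $L^2$, and hence in $H^1$ by \eqref{hold}. The usual localized virial identity for $H^1$ solutions reads
\[
\frac d{dt}\im\int\phi\Big(\frac xR\Big)\bar u\,x\cdot\nabla u\,dx=4E(u)+O\Big(\int_{|x|\ge R}|\nabla u|^2+\frac{|u|^2}{R^2}+|x|^{-b}|u|^q\,dx\Big).
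\]
The error tends to zero as $R\to\infty$, uniformly in $t$, and the differentiated quantity is $O(R)$. Hence $E(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose $m_c<\infty$. By Proposition \ref{PPS} and Theorems \ref{Tred} and \ref{Tzero}, there is $f\in H^1$ with mass $m_c>0$ and $E(f)=0$. This forces $\mu=-1$ and, by \eqref{GN}, $m_c\ge M(Q)$. So $m_c=\infty$ if $\mu=1$. In view of \eqref{sol}, $m_c=M(Q)$ if $\mu=-1$.
\end{proof}

\section{Virial estimate near the ground state}\label{S6}
From now on $\mu=-1$. In Sections \ref{S6} and \ref{S7}, $u$ is as in Proposition \ref{Ploc}. Constants do not depend on $u$, nor on $\delta_*$ once it is small.

Put $V=|x|^{-b}Q^p$. For $f=f_1+if_2$ with $f_1,f_2$ real, let
\[
Wf=V\big((p+1)f_1+if_2\big),\qquad\HH f=-\Delta f+f-Wf .
\]
Let $\Pi$ be the orthogonal projection, for $(\cdot,\cdot)$, onto $\{\Lambda Q,iQ\}^\perp$. The next lemma is proved in the Appendix.

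\begin{lem}\label{LQ}
We have $|(x\cdot\nabla)^jQ|\lesssim\langle x\rangle^jQ$ for $j=1,2$, $\ Q\lesssim e^{-|x|/2}$, $\ \Lambda Q\in H^1$, and
\[
\HH\Lambda Q=-2Q,\qquad\HH(i|x|^2Q)=-4i\Lambda Q .
\]
Moreover, there are $c\in(0,1)$ and $C$ such that for all $f\in H^1$,
\begin{equation}\label{coer}
(\HH f,f)\ge c\|\Pi f\|_2^2-C|(f,Q)|\,\|f\|_X .
\end{equation}
\end{lem}

Fix $a>0$ with $\langle x\rangle^2(Q+Q^p)\lesssim e^{-2a|x|}$, and put $w(x)=|x|^{-b}e^{-a|x|}$.

\subsection{Modulation at discrete times}
Since $(\Lambda Q,|x|^2Q)=-\|xQ\|_2^2\ne0$, the implicit function theorem applies to the following decomposition. Each $f$ close to $Q$ in $L^2$ can be written uniquely as $f=g_{\theta,\lambda}(Q+\eps)$, with $g_{\theta,\lambda}$ near the identity and
\begin{equation}\label{orth}
(\eps,iQ)=(\eps,|x|^2Q)=0 .
\end{equation}
Moreover $|\theta|+|\log\lambda|+\|\eps\|_2\lesssim\|f-Q\|_2$. By uniqueness, $\|\eps\|_2\approx\dist(f)$.

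Let $t_0=0$. We define inductively
\[
u(t_k)=g_k(Q+\eps_k),\quad g_k=g_{\theta_k,\lambda_k},\quad\delta_k=\|\eps_k\|_2,\quad t_{k+1}=t_k+\lambda_k^2,\quad J_k=[t_k,t_{k+1}],
\]
with $\eps_k$ satisfying \eqref{orth}. By symmetry we may take $g_0$ to be the identity. Given $g_k$, compare $u$ with the standing wave through $g_kQ$. By Proposition \ref{PCP},
\begin{equation}\label{zk}
u(t_k+\lambda_k^2s)=e^{is}g_k(Q+z_k(s))\quad(0\le s\le2),\qquad\|z_k\|_{Y([0,2])}+\|z_k\|_{S([0,2])}\lesssim\delta_k .
\end{equation}
Decompose $Q+z_k(1)=g_k'(Q+\eps_{k+1})$ as above, and let $g_{k+1}=e^{i}g_kg_k'$. Then $g_k'$ is within $O(\delta_k)$ of the identity, $\delta_{k+1}\lesssim\delta_k$, and $\delta_k\approx\dist(u(t_k))\le\delta_*$ for all $k$. Since $\|u\|_{S(J_k)}\approx1$, we have $t_k\to T_+$.

The function $z=z_k$ satisfies
\begin{equation}\label{zeq}
i\partial_sz=\HH z-\RR,\qquad\RR=F(Q)-F(Q+z)-Wz,\qquad-2(Q,z)=\|z\|_2^2,
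\end{equation}
where the last identity expresses $M(u)=M(Q)$. For $s\in[0,1]$, Proposition \ref{PCP}(c) gives $\delta_k\lesssim\dist(Q+z(s))$. Also $\dist(Q+z)\le\|\Pi z\|_2+O(\|z\|_2^2)$, because $\Lambda^2Q\in L^2$. Hence
\begin{equation}\label{lower}
\|\Pi z_k(s)\|_2\gtrsim\delta_k\qquad(0\le s\le1).
\end{equation}

\subsection{A bounded virial functional}
For small $\vartheta>0$ let $\rho$ be a smooth even probability density supported in $[-\vartheta,\vartheta]$, and let $\kappa=\rho*\rho$. Define
\[
A=\int\kappa(\tau)\frac{e^{\tau\Lambda}-e^{-\tau\Lambda}}{2\sinh\tau}\,d\tau,\qquad B=\int\rho(\tau)e^{-\tau}e^{\tau\Lambda}\,d\tau .
\]
In the variable $\log|x|$, on any power-weighted Lebesgue space, $A$ is a truncated Hilbert transform plus an $L^1$ convolution. So $A$ is bounded on $L^2$, $H^1$ and $X$, with norms depending on $\vartheta$. It is antisymmetric and commutes with $G$. Since $\nabla e^{\tau\Lambda}=e^\tau e^{\tau\Lambda}\nabla$,
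\begin{equation}\label{AB}
(\nabla Af,\nabla f)=\int\kappa(\tau)(e^{\tau\Lambda}\nabla f,\nabla f)\,d\tau=\|\nabla Bf\|_2^2 .
\end{equation}
Set
\[
\VV(z)=(\Lambda Q,iz)+\tfrac12(Az,iz),\qquad\beta_k=-\VV(\eps_k).
\]

\begin{prop}\label{Pvir}
If $\vartheta$, and then $\delta_*$, are small enough, then with $c_0=4/\|xQ\|_2^2$,
\[
|\beta_k|\lesssim\delta_k,\qquad\beta_k-\beta_{k+1}\gtrsim\delta_k^2,\qquad\log(\lambda_{k+1}/\lambda_k)=-c_0\beta_k+O(\delta_k^2).
\]
\end{prop}
\begin{proof}
The first bound is clear. Write $z=z_k$ and $\delta=\delta_k$. In this proof $o(1)$ refers to $\vartheta\to0$.

\noindent\textbf{Step 1: the remainder.} We have $\RR=VQ\,r(z/Q)$, where for $y=y_1+iy_2$
\[
r(y)=|1+y|^p(1+y)-1-(p+1)y_1-iy_2 .
\]
Let $\nu=\frac12\min\{p,1\}$ and $\gamma=\max\{2+\nu,p+1\}<q$. Considering $|y|\le\frac12$ and $|y|\ge\frac12$ separately, we get
\begin{gather*}
|r(y)|\lesssim\min\{|y|^{1+\nu}+|y|^{p+1},\ |y|^2+|y|^\gamma\},\\
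\re r(y)=\tfrac p2\big((p+1)y_1^2+y_2^2\big)+O(|y|^{2+\nu}+|y|^\gamma).
\end{gather*}
For $2\le l<q$, H\"older's inequality and \eqref{zk} give $\int_0^1\int\langle x\rangle^2|x|^{-b}Q^{q-l}|z|^l\lesssim\delta^l$. Therefore
\begin{gather}
\|\RR\|_{S'([0,1])}\lesssim\delta^{1+\nu},\qquad\int_0^1\int\langle x\rangle^2Q|\RR|\,dx\,ds\lesssim\delta^2,\label{R1}\\
\int_0^1(\Lambda Q,\RR)\,ds=\frac p2\int_0^1\Big(\frac{\Lambda Q}QWz,z\Big)ds+O(\delta^{2+\nu}).\label{R2}
\end{gather}

\noindent\textbf{Step 2: the quadratic form.} For $f\in H^1$ let
\begin{gather*}
\mathcal Q(f)=\|f\|_2^2+(Af,\HH f)-\frac p2\Big(\frac{\Lambda Q}QWf,f\Big),\\
\mathrm{Err}(f)=\vartheta\|f\|_X^2+\|f\|_X\int(\kappa+\rho)(\tau)\,\|e^{\tau\Lambda}f-f\|_{L^2(w\,dx)}\,d\tau .
\end{gather*}
Since $b+\frac{pd}2=2$, we have $x\cdot\nabla V=(-2+p\Lambda Q/Q)V$. Also $|(x\cdot\nabla)^jV|\lesssim|x|^{-b}e^{-2a|x|}$ for $j\le2$, and $\|f\|_{L^2(w\,dx)}\lesssim\|f\|_X$. Hence
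\begin{align*}
(Af,Wf)&=\int\kappa(\tau)\Big(\frac{W-W(e^\tau\cdot)}{2\sinh\tau}e^{\tau\Lambda}f,f\Big)d\tau\\
&=(Wf,f)-\frac p2\Big(\frac{\Lambda Q}QWf,f\Big)+O(\mathrm{Err}(f)).
\end{align*}
Likewise $(Wf,f)=(WBf,Bf)+O(\mathrm{Err}(f))$. With \eqref{AB} and $(Af,f)=0$ this gives
\[
\mathcal Q(f)=\|f\|_2^2-\|Bf\|_2^2+(\HH Bf,Bf)+O(\mathrm{Err}(f)).
\]
Apply \eqref{coer} to $Bf$. We have $\|Bf\|_2\le e^\vartheta\|f\|_2$, and $B^*\to1$ strongly on $L^2$. Since $1-\Pi$ has finite rank,
\[
\|\Pi Bf\|_2^2=\|\Pi f\|_2^2+\|Bf\|_2^2-\|f\|_2^2+o(1)\|f\|_2^2,\qquad(Bf,Q)=(f,Q)+o(1)\|f\|_2 .
\]
As $c<1$, we conclude, with constants independent of $\vartheta$, that
\begin{equation}\label{Qlow}
\mathcal Q(f)\ge c\|\Pi f\|_2^2-o(1)\big(\|f\|_2^2+\|f\|_X^2\big)-C|(f,Q)|\,\|f\|_X-C\,\mathrm{Err}(f).
\end{equation}

\noindent\textbf{Step 3: integration in time.} The function $z^n=P_{\le n}z$ solves $i\partial_sz^n=\HH z^n-\RR+e_n$, where $e_n\to0$ in $S'([0,1])$. Moreover $\frac d{ds}\VV(z^n)=(\Lambda Q+Az^n,i\partial_sz^n)$. By $\HH\Lambda Q=-2Q$, \eqref{zeq}, \eqref{R1} and \eqref{R2},
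\[
\VV(z(1))-\VV(z(0))=\lim_{n\to\infty}\int_0^1\mathcal Q(z^n)\,ds+O_\vartheta(\delta^{2+\nu}).
\]
We use \eqref{Qlow}, whose right side passes to the limit. To bound the error, split $z=P_{\le L}z+P_{>L}z$. Bernstein's inequality and Lemma \ref{Llin}(b), with $a/2$ in place of $a$, give
\[
\|e^{\tau\Lambda}z-z\|_{L^2([0,1];L^2(w\,dx))}\le(C_L|\tau|+o_L(1))\delta\qquad(|\tau|\le2\vartheta).
\]
So $\int_0^1\mathrm{Err}(z)\,ds=o(1)\delta^2$. By \eqref{zeq} and \eqref{lower}, there is $c'>0$ independent of $\vartheta$ such that
\begin{equation}\label{incr}
\VV(z(1))-\VV(\eps_k)\ge(c'-o(1))\delta^2-C_\vartheta\delta^{2+\nu}.
\end{equation}

\noindent\textbf{Step 4: change of parameters.} The function $\zeta=(\Lambda-A)Q$ is real, and $(\zeta,Q)=0$. Since $\Lambda^2Q\in L^2$, we have $\|\zeta\|_2+\|\Lambda\zeta\|_2=o(1)$. For $f=Q+z$,
\[
\VV(z)=\tfrac12(Af,if)+(\zeta,if),
\]
and the first term is invariant under $G$. Write $g_k'=g_{\theta,\lambda}$, so that $\lambda=\lambda_{k+1}/\lambda_k$ and $|\theta|+|\log\lambda|\lesssim\delta$. Then
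\[
\VV(z(1))-\VV(\eps_{k+1})=(g_{\theta,\lambda}^{-1}\zeta-\zeta,i\eps_{k+1})-\sin\theta\,(\zeta,g_{0,\lambda}Q-Q)=o(1)\delta^2 .
\]
Together with \eqref{incr}, this gives $\beta_k-\beta_{k+1}\gtrsim\delta^2$ for small $\vartheta$ and $\delta_*$. We now fix $\vartheta$.

\noindent\textbf{Step 5: the scale.} By \eqref{zeq} and \eqref{R1}, $(\Lambda Q,iz(s))=-\beta_k+O(\delta^2)$ on $[0,1]$. Moreover
\[
\frac d{ds}(z,|x|^2Q)=4(\Lambda Q,iz)-(\RR,i|x|^2Q).
\]
By \eqref{orth} and \eqref{R1}, $(z(1),|x|^2Q)=-4\beta_k+O(\delta^2)$. On the other hand, $Q+z(1)=g_{\theta,\lambda}(Q+\eps_{k+1})$ and \eqref{orth} give $(z(1),|x|^2Q)=\|xQ\|_2^2\log\lambda+O(\delta^2)$.
\end{proof}

\begin{lem}\label{Lseq}
There is $\alpha\in(0,1)$ such that, for all $k\ge0$,
\[
\sum_{j\ge k}\delta_j^2\lesssim\min\{\delta_*,\ (k+1)^{-1},\ \lambda_k^\alpha\},\qquad\lambda_j\lesssim\lambda_k\quad(j\ge k).
\]
\end{lem}
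\begin{proof}
The sequence $\beta_k$ is bounded, so $\sum\delta_k^2<\infty$ and $\beta_k\to0$. Hence $\sum_{j\ge k}\delta_j^2\lesssim\beta_k\lesssim\delta_*$, and in particular $\beta_k\ge0$. Summing the formula for the scale gives $\lambda_k\approx\exp(-c_0\sum_{j<k}\beta_j)$, which proves the second assertion. Finally, $\beta_{k+1}\le\beta_k(1-c\beta_k)$ for some $c>0$. This implies $\beta_k\lesssim(k+1)^{-1}$, and also $\beta_k\le\beta_0\exp(-c\sum_{j<k}\beta_j)\lesssim\lambda_k^\alpha$.
\end{proof}

\section{Long time Strichartz estimate}\label{S7}
Fix $K\ge1$ and $0<h\le\min_{k\le K}\lambda_k^2$. Spacetime norms are taken on $[0,t_K]$ unless indicated. Let $\omega(t)$ be affine on each $J_k$, with $\omega(t_k)=\lambda_k^{-2}$. Then
\begin{equation}\label{om}
|\lambda_k^2\omega-1|+\lambda_k^4|\omega'|\lesssim\delta_k\qquad\text{on }J_k .
\end{equation}
For $0\le\sigma\le h$ put
\[
u_\sigma(t)=e^{-i\sigma\omega(t)}u(t+\sigma),\qquad v_\sigma=u_\sigma-u,\qquad\text{so that}\quad\LL u_\sigma=F(u_\sigma)+\sigma\omega'u_\sigma .
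\]
For $t\in J_k$ let $w_*(t,x)=\lambda_k^{-2}w(x/\lambda_k)$, $\ Q_*(t)=|g_kQ|$ and $P^L(t)=P_{>L/\lambda_k}$. Define
\begin{gather*}
Z=L^2(w_*\,dx\,dt),\qquad Z'=L^2(w_*^{-1}dx\,dt),\\
\XX=L^\infty_tL^2_x\cap S\cap Z,\qquad\XX'=L^1_tL^2_x+S'+Z' .
\end{gather*}
By H\"older's inequality and scaling, $S(J_k)\subset Z(J_k)$ and $Z'(J_k)\subset S'(J_k)$, uniformly in $k$. Finally, put $m_k=h\delta_k\lambda_k^{-2}$ and $m^2=\sum_{k<K}m_k^2$.

\begin{prop}\label{Plong}
If $\delta_*$ is small, then $\|v_\sigma\|_\XX\lesssim\delta_K+m$, uniformly in $K$, $h$ and $\sigma$.
\end{prop}

We begin with a linear estimate. Let $\mathcal D\Phi(t)=\int_t^{t_K}e^{i(t-t')\Delta}\Phi(t')\,dt'$.

\begin{lem}\label{LZ}
For $L\ge1$, uniformly in $K$,
\begin{gather*}
\|P^Le^{it\Delta}f\|_Z\lesssim\|f\|_2,\qquad\|P^L\mathcal DP^1\Phi\|_Z\le o_L(1)\|\Phi\|_{Z'},\\
\|P^L\mathcal D\Phi\|_Z\lesssim\|\Phi\|_{S'+L^1_tL^2_x},\qquad\|\mathcal DP^1\Phi\|_{L^\infty_tL^2_x\cap S}\lesssim\|\Phi\|_{Z'} .
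\end{gather*}
\end{lem}
\begin{proof}
Let $L,L'\ge1$. Consider the operator with kernel $P^L(t)e^{i(t-t')\Delta}P^{L'}(t')$, with or without the restriction $t'>t$. We claim that it maps $Z'(J_j)$ to $Z(J_k)$ with norm $O(\langle j-k\rangle^{-2})$.

For $|j-k|\le1$ this follows from \eqref{Str}. Let $|j-k|\ge2$, $t\in J_k$ and $t'\in J_j$. By Lemma \ref{Lseq} and $\lambda_{i+1}\approx\lambda_i$,
\[
|t-t'|\gtrsim\max\{\lambda_j,\lambda_k\}^2+|j-k|\min\{\lambda_j,\lambda_k\}^2\ge|j-k|^{1/2}\lambda_j\lambda_k .
\]
So Lemma \ref{Lker} with $n=4$ bounds the kernel at $(t,x;t',y)$ by
\[
C|j-k|^{-2}(\lambda_j\lambda_k)^{-d/2}\langle x/\lambda_k\rangle^4\langle y/\lambda_j\rangle^4 .
\]
Since $\|\langle x/\lambda_k\rangle^4\|_{Z(J_k)}\approx\lambda_k^{d/2}$, the claim follows.

Schur's test and the $TT^*$ argument give the first estimate. By Lemma \ref{Llin}(b), rescaled, each block of $P^L\mathcal DP^1$ also has norm $o_L(1)$. So Schur's test gives the second estimate. The last two follow from the first, \eqref{Str}, duality and the Christ--Kiselev lemma, since $q'<2<q$.
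\end{proof}

\begin{proof}[Proof of Proposition \ref{Plong}]
Write $v=v_\sigma$ and $D=\|v\|_\XX<\infty$. By \eqref{zk} and Lemma \ref{Lseq},
\begin{equation}\label{ysig}
|u_\sigma|\le Q_*+y_\sigma,\qquad\|y_\sigma\|_{L^\infty(J_k;L^2)}+\|y_\sigma\|_{S(J_k)}\lesssim\delta_k,\qquad\|y_\sigma\|_S^q\lesssim\delta_* .
\end{equation}
Since $|x|^{-b}Q_*^p\lesssim w_*$, we have
\[
|\LL v|\lesssim\big(w_*|v|+h|\omega'|Q_*\big)+|x|^{-b}(y_0+y_\sigma)^p|v|+h|\omega'|y_\sigma .
\]
Split $\LL v=\Phi_1+\Phi_2+\Phi_3$ accordingly. By \eqref{om} and \eqref{ysig},
\begin{equation}\label{Phi}
\|\Phi_1\|_{Z'}\lesssim\|v\|_Z+m,\qquad\|\Phi_2\|_{S'}\lesssim\delta_*^{p/q}D,\qquad\|\Phi_3\|_{L^1_tL^2_x}\lesssim\sum_{k<K}m_k\delta_k\lesssim m .
\end{equation}

\noindent\textbf{Low frequencies.} Let $L\ge8$, $\ \ell_k=\|P_{\le L/\lambda_k}v\|_{L^\infty(J_k;L^2)}$ and $\ell^2=\sum_{k<K}\ell_k^2$. In the variables of \eqref{zk}, with $\sigma'=\sigma/\lambda_k^2$, the function $e^{-is}g_k^{-1}v$ equals
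\[
\big(e^{i\sigma'(1-\lambda_k^2\omega)}-1\big)\big(Q+z_k(s+\sigma')\big)+z_k(s+\sigma')-z_k(s).
\]
Its norm in $L^1([0,1];H^{-2})$ is $O(m_k)$, by \eqref{om} and $\|\partial_sz_k\|_{L^1([0,2];H^{-2})}\lesssim\delta_k$. Apply Lemma \ref{Llin}(c) on each rescaled $J_k$ and sum the squares, using $q'<2$. For every $\eta>0$ we get
\begin{equation}\label{low}
\ell\le\eta D+C_{L,\eta}\,m .
\end{equation}

\noindent\textbf{High frequencies.} On each $J_k$ we have $\LL P^1v=P^1(\Phi_1+\Phi_2+\Phi_3)$. The jump of $P^1v$ at $t_{k+1}$ has $L^2$ norm $O(\delta_k\ell_k)$, so the jumps have total norm $O(\ell)$. By \eqref{zk}, $\|v(t_K)\|_2\lesssim\delta_K$. Put $\Theta=\delta_K+m+\ell+\delta_*^{p/q}D$. Write the Duhamel formula for $P^1v$ from $t_K$, and note that $P^LP^1=P^L$. Lemma \ref{LZ} and \eqref{Phi} give
\[
\|P^Lv\|_Z\le o_L(1)\|v\|_Z+C\Theta,\qquad\|P^1v\|_{L^\infty_tL^2_x\cap S}\lesssim\|v\|_Z+\Theta .
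\]
By Bernstein's inequality, $\|v-P^Lv\|_\XX+\|v-P^1v\|_\XX\lesssim_L\ell$. Fixing $L$ large, we obtain $\|v\|_Z\lesssim\Theta$, and then $D\lesssim\Theta$. Now insert \eqref{low}, and take $\eta$ and $\delta_*$ small.
\end{proof}

\section{Solutions at the threshold}\label{S8}
\begin{proof}[Proof of Proposition \ref{Ploc}]
In Steps 1--3 we assume $T_+=\sum_k\lambda_k^2=\infty$.

\noindent\textbf{Step 1: choice of $K$ and $h$.} There are infinitely many $n$ with $\lambda_n^2\ge n^{-1-\alpha/8}$. All limits are taken along these $n$. By Lemma \ref{Lseq}, $\lambda_k^{-2}\lesssim n^{1+\alpha/8}$ for $k\le n$, and there is $K\in[n/2,n]$ with $\delta_K\lesssim1/n$. Grouping the indices by the dyadic size of $\lambda_k$, the same lemma gives
\[
\sum_{k<K}\delta_k^2\lambda_k^{-4}\lesssim\lambda_n^{\alpha-4}\le n^{2-\alpha/4}.
\]
Let $h=n^{-2+\alpha/8}$. Then $h\lambda_k^{-2}\lesssim n^{-3/4}$ for $k\le K$, so Section \ref{S7} applies for large $n$. With $D_*=\delta_K+m$,
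\begin{equation}\label{choice}
D_*^2/h\lesssim n^{-\alpha/8}\to0,\qquad h\int_0^{t_K}|\omega'|\,dt\lesssim n^{-3/4}\sum_{k<K}\delta_k\lesssim1 .
\end{equation}

\noindent\textbf{Step 2: almost conservation.} Fix a probability density $\varphi\in C_c^\infty(0,1)$, and let $\varphi_h=h^{-1}\varphi(\cdot/h)$. Define
\[
U=\int\varphi_h(\sigma)u_\sigma\,d\sigma,\qquad\mathcal E(t)=E(U)+\tfrac12\omega\big(M(U)-M(Q)\big).
\]
We have $U(t)=\int\varphi_h(t'-t)e^{-i(t'-t)\omega(t)}u(t')\,dt'$. So $U$ is Lipschitz from $[0,t_K]$ to $H^1$, by Lemma \ref{Llin}(d). It solves $\LL U=F(U)+e_1+e_2$, where
\[
e_1=\int\varphi_h\big(F(u_\sigma)-F(U)\big)d\sigma,\qquad e_2=\omega'\int\sigma\varphi_hu_\sigma\,d\sigma .
\]
Since $\partial_tu_\sigma=(\partial_\sigma+i\omega-i\sigma\omega')u_\sigma$ and $\int\varphi_h'=0$,
\[
\dot U:=\partial_tU-i\omega U=-\int\varphi_h'v_\sigma\,d\sigma-ie_2 .
\]
The equation for $U$ reads $-\Delta U+F(U)+\omega U=i\dot U-e_1-e_2$, and its left side is orthogonal to $iU$. Therefore
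\[
\mathcal E'=-(e_1+e_2,\dot U)+\tfrac12\omega'\big(M(U)-M(Q)\big).
\]

Proposition \ref{Plong} gives $\|u_\sigma-U\|_\XX\lesssim D_*$. The bounds \eqref{ysig} also hold for the average $U$. So the argument for \eqref{Phi} gives $\|e_1+e_2\|_{\XX'}\lesssim D_*$. On $J_k$, each of the three norms defining $\XX$ bounds $he_2$ by $Ch^2\delta_k\lambda_k^{-4}\le Cm_k$. Hence $\|\dot U\|_\XX\lesssim D_*/h$. Since every $u_\sigma$ has mass $M(Q)$,
\[
0\le M(Q)-M(U)=\int\varphi_h\|u_\sigma-U\|_2^2\,d\sigma\lesssim D_*^2 .
\]
By \eqref{choice}, $|\mathcal E(t_K)-\mathcal E(0)|\lesssim D_*^2/h\to0$.

\noindent\textbf{Step 3: the endpoints.} Let $h'=h/\lambda_K^2$. By \eqref{zk}, $U(t_K)=g_K(Q+f)$ with $f=\int\varphi_{h'}z_K\,ds$. Lemma \ref{Llin}(d), rescaled, gives $\|f\|_{H^1}^2\lesssim\delta_K^2/h'$. Now $E(Q)=0$, $Q$ is a critical point of $E+\frac12M$, and $\|\cdot\|_X^q$ is convex. Thus
\[
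\mathcal E(t_K)\le\tfrac12\lambda_K^{-2}\|f\|_{H^1}^2\lesssim\delta_K^2/h\to0 .
\]
At the other end, $\omega(0)=1$ and $U(0)\to u(0)$ in $L^2$. So $\limsup E(U(0))\le0$.

Since $\|U(0)-Q\|_2\lesssim\delta_*$, \eqref{GN} gives $\|U(0)\|_X^q\lesssim1+\delta_*^p\|\nabla U(0)\|_2^2$. For small $\delta_*$ it follows that $U(0)$ is bounded in $H^1$. It then converges to $u(0)$ weakly in $H^1$ and strongly in $X$. Hence $u(0)\in H^1$ and $E(u(0))\le0$. By \eqref{GN} and \eqref{char}, $u$ is a standing wave.

\noindent\textbf{Step 4: finite lifespan.} Let $T_+<\infty$. By Section \ref{S6}, $\delta_k\to0$ and $\lambda_{k+1}/\lambda_k\to1$. Hence $\lambda_k^2/(T_+-t_{k+1})\to0$. The pseudoconformal transform
\[
\tilde u(t,x)=t^{-d/2}e^{i|x|^2/4t}\,u(T_+-1/t,\ x/t)
\]
is a solution of mass $M(Q)$ for large $t$. Suppose $T_+-1/t\in J_k$. Then $\tilde u(t)$ equals $e^{it\lambda_k^2|x|^2/4}(Q+z_k(s))$ modulo $G$, for some $s\in[0,1]$. Since $t\lambda_k^2\to0$, we get $\dist(\tilde u(t))\to0$. By Steps 1--3, $\tilde u$ is a standing wave, so $u$ has the form \eqref{pc}.
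\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The three cases are clearly exclusive. By time reversal it suffices to show that if $u$ blows up forward, then it has the form \eqref{sol} or \eqref{pc}. Recall that $m_c=M(Q)$.

Let $\Omega$ be the set of $L^2$ limits of sequences $g_nu(t_n)$ with $g_n\in G$ and $t_n\to T_+$. By Proposition \ref{PPS} and stability, $\Omega$ is a nonempty closed subset of $\mathcal A$, invariant under $G$ and under the flow. So it is a critical set. Theorems \ref{Tred} and \ref{Tzero}, with \eqref{char}, give $Q\in\Omega$. Thus $\dist(u(t_n))\to0$ for some $t_n\to T_+$.

If $\dist(u(t))\le\delta_*$ for all $t$ near $T_+$, Proposition \ref{Ploc} finishes the proof. Otherwise there are $t_n'<t_n$ with $t_n'\to T_+$, such that
\[
\dist(u(t_n'))=\delta_*,\qquad\dist(u(t))\le\delta_*\quad\text{on }[t_n',t_n].
\]
Comparing $u$ with a standing wave backward from $t_n$, we see that $\|u\|_{S([t_n',t_n])}\to\infty$. By Proposition \ref{PPS}, a subsequence of $u(t_n')$ converges modulo $G$ to some $f\in\mathcal A$ with $\dist(f)=\delta_*$. By stability, the solution $v$ with data $f$ satisfies $\dist(v(t))\le\delta_*$ on its whole forward lifespan.

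By Proposition \ref{Ploc}, $v$ has the form \eqref{sol} or \eqref{pc}. The first is impossible because $\dist(f)>0$. The second is impossible because \eqref{pc} has finite $S$ norm backward in time, whereas $f\in\mathcal A$. This contradiction completes the proof.
\end{proof}

\appendix
\section{The ground state and the linearized operator}
\begin{proof}[Proof of Lemma \ref{LQ}]
The ground state is bounded, nonincreasing in $r=|x|$, smooth for $r>0$, and tends to zero at infinity; see \cite{G,GS} and the references there. It satisfies
\[
r^{d-1}Q'(r)=\int_0^rs^{d-1}\big(Q-s^{-b}Q^{p+1}\big)ds .
\]
So $|Q'|+r|Q''|\lesssim r^{1-b}$ for $r\le1$. For $r\ge1$, the maximum principle and Harnack's inequality give $|Q'|+|Q''|\lesssim Q\lesssim e^{-r/2}$. These bounds imply the pointwise estimates. Since $b<1+\frac d2$, they also give $\Lambda Q\in H^1$. The two identities for $\HH$ follow by direct computation.

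For \eqref{coer} we follow \cite{W,CGNT}. Write $\HH f=L_+f_1+iL_-f_2$. Since $L_-Q=0$ and $Q>0$, we have $L_-\ge0$ with kernel $\R Q$. By \eqref{GN}, $Q$ minimizes $E$ at mass $M(Q)$, so $L_+\ge0$ on $Q^\perp$. As $L_+Q=-pVQ$, the operator $L_+$ has exactly one negative eigenvalue.

We claim that $\ker L_+=\{0\}$. A nonzero radial element $f$ of the kernel is a second radial eigenfunction, so it changes sign exactly once, say at $r_0$. It is orthogonal to $L_+Q=-pVQ$ and to $L_+\Lambda Q=-2Q$. Hence $\int fQ(V-V(r_0))\,dx=0$. This is impossible, because $V$ is strictly decreasing.

On spherical harmonics of degree at least one (odd functions if $d=1$), $L_+$ is bounded below by
\[
L_1=-\partial_r^2-\frac{d-1}r\partial_r+\frac{d-1}{r^2}+1-(p+1)V .
\]
The function $\psi=-Q'\ge0$ satisfies $L_1\psi=br^{-b-1}Q^{p+1}>0$ for $r>0$. In particular $\psi>0$ there. For $f\in C_c^\infty(0,\infty)$, integration by parts gives
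\[
\int_0^\infty fL_1f\,r^{d-1}dr=\int_0^\infty\Big(\psi^2|(f/\psi)'|^2+\frac{L_1\psi}\psi f^2\Big)r^{d-1}dr .
\]
Such $f$ are dense in the form domain of each of these sectors. By Fatou's lemma, $L_+$ has no kernel there. This proves the claim.

Now let $f_1\perp Q$ with $(L_+f_1,f_1)=0$. Then $L_+f_1\in\R Q$, so $f_1\in\R\Lambda Q$. Thus on $\{(f,Q)=0\}$ the form $(\HH f,f)$ is nonnegative, with null space $\R\Lambda Q+\R iQ$. It is a compact perturbation of $\|f\|_{H^1}^2$. Therefore $(\HH f,f)\ge c\|\Pi f\|_2^2$ on this subspace. For general $f$, subtract the component along $Q$ and use $|(\HH Q,f)|+|(Q,f)|\lesssim\|f\|_X$.
\end{proof}

\end{document}
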